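# A direct proof of the folding theorem for equivariant topological recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alameddine and Hock showed that equivariant topological recursion on a rational curve with Klein four-group symmetry agrees, up to a factor $2^{2g-2+n}$, with ordinary topological recursion on the quotient. We prove this from the defining formula alone, by a change of variable in a residue. The equivariance and descent of the correlators, which are inputs to the known proof, become consequences. We also determine exactly when an extra ramification point of the quotient affects the statement, and we prove independence of the choice of character without loop equations.

## 1. The theorem

### The recursion

Let $\Sigma$ be a Riemann surface with a function $x$, and let $A$ be a finite set of simple zeros of $dx$. Near each $a\in A$, let $\sigma$ be the nontrivial local involution preserving $x$, and let $y$ be meromorphic with $y\not\equiv y\circ\sigma$. Let $B$ be a symmetric meromorphic bidifferential.

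Write $\chi=2g-2+n$ and $I=\{z_2,\dots,z_n\}$. The recursion of [EO] sets $\omega_{0,2}=B$ and defines the *stable* correlators, those with $\chi>0$, by

$$
\omega_{g,n}(z_1,I)=\sum_{a\in A}\operatorname*{Res}_{z=a}\,K(z_1,z)\,S_{g,n}(z;I), \tag{1}
$$

where

$$
K(z_1,z)=\frac{\frac12\int_{\sigma z}^{z}B(z_1,\cdot)}{(y(z)-y(\sigma z))\,dx(z)},
$$

$$
S_{g,n}(z;I)=\omega_{g-1,n+1}(z,\sigma z,I)+\sum_{\substack{h+h'=g\\ J\sqcup J'=I}}^{\text{no }(0,1)}\omega_{h,1+|J|}(z,J)\,\omega_{h',1+|J'|}(\sigma z,J').
$$

The points $z_i$ are generic and the integration path stays near $a$. Terms of negative genus and terms containing $\omega_{0,1}$ are omitted.

### The equivariant curve

As in [AH, §3.4], take $\Sigma=\mathbb P^1_z$, $A=\{1,-1\}$, $\sigma z=1/z$, and

$$
x=c\,(z+z^{-1})^{\varepsilon},\qquad y=(z^2-z^{-2})\,R(z^2+z^{-2})+c_0\log z,
$$

$$
B(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2}+\frac{dz_1\,dz_2}{(1+z_1z_2)^2}.
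$$

Here $c\ne0$, $\varepsilon=\pm1$, $R$ is rational and $y\not\equiv0$. Additive constants in $y$ do not affect (1). Near $z=\pm1$ we therefore read the logarithm as the branch $\ell=\log(\pm z)$ that vanishes there.

This is the curve $\mathcal S_2^{eq}$ of [AH], with group action $z\mapsto-1/z$. Denote its correlators by $\omega^{eq}_{g,n}$, and put $\omega^{eq}_{0,1}=\frac12y\,dx$. As in the examples of [AH], this factor $\frac12$ does not enter $K$.

### The folded curve

Put

$$
w=z-z^{-1},\qquad X=x^2,\qquad Y=\frac{y}{2x}.
$$

Near $z=\pm1$ we have $z+z^{-1}=\pm\sqrt{w^2+4}$ and $\ell=\pm\operatorname{arsinh}(w/2)$. Hence, at both points,

$$
X=c^2(w^2+4)^{\varepsilon},\qquad
Y=\frac{(w^2+4)^{(1-\varepsilon)/2}}{2c}\left(wR(w^2+2)+c_0\frac{\operatorname{arsinh}(w/2)}{\sqrt{w^2+4}}\right).
$$

The folded curve is $(\mathbb P^1_w,X,Y,B^f)$, with

$$
B^f=\frac{dw_1\,dw_2}{(w_1-w_2)^2},\qquad A=\{0\},\qquad \sigma w=-w.
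$$

Denote its correlators by $\omega^f_{g,n}$, with $\omega^f_{0,1}=Y\,dX$, and write $K^f$ and $S^f_{g,n}$ for its terms in (1).

For $\varepsilon=1$, the point $w=0$ is the only zero of $dX$. For $\varepsilon=-1$ there is a second zero at $w=\infty$. The proof in [AH] uses only the residue at $w=0$, and we follow that convention. Section 4 settles what happens when $\infty$ is included.

Let $w^*$ denote pull-back by $w(z)$ in every variable.

**Theorem 1 (folding theorem, [AH, Theorem 3.14]).** *For all $g\ge0$ and $n\ge1$,*

$$
\omega^{eq}_{g,n}=2^{2g-2+n}\,w^*\omega^f_{g,n}. \tag{2}
$$

*Equivalently, $\omega^{eq}_{g,n}$ descends to the $w$-sphere, and its unique descent is $2^{2g-2+n}\omega^f_{g,n}$.*

When $c_0\neq0$, the case $(g,n)=(0,1)$ is an identity of germs at $z=\pm1$.

## 2. Earlier work and what is new

Equivariant topological recursion is due to Giacchetto, Kramer and Lewański. They proved that its correlators are equivariant. They also showed that, up to powers of the group order, the correlators are the equivariant extensions of those of a reduced local curve [GKL, Proposition 8.8].

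Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin treated the folding of the curve with purely logarithmic $y$ [ABDKS, Proposition 3.3]. Alameddine and Hock adapted that idea to prove Theorem 1. Theirs is the simplest earlier proof of the full statement that we know.

After identifying the initial data, their proof uses:

1. invariance of every $\omega^{eq}_{g,n}$ under $z_i\mapsto-1/z_i$, quoted from [GKL];
2. descent of invariant multidifferentials to the quotient;
3. the inverse branches $z_\pm(w)=\frac12\big(w\pm\sqrt{w^2+4}\big)$, with analytic continuation between them;
4. a symmetrisation of the residue, justified by item 1;
5. induction on $\chi$.

**The proof in Section 3 keeps the initial data and the induction, and removes items 1–4.** The induction hypothesis already says that the whole integrand is a pull-back, so no separate information about the correlators is needed. The proof cites no theorem and never uses the group action. Items 1 and 2 follow from its conclusion.

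We claim no novelty for the principle that residues commute with pull-back. Pull-backs of spectral curves are studied, for example, by Weller [W, §6].

The later sections are not needed for Theorem 1. They contain three complements.

- For $\varepsilon=-1$, formula (2) survives the inclusion of $w=\infty$ exactly when $y$ has a pole at $z=\infty$ (Section 4). This condition does not appear in [AH].
- The two equivariant structures of [AH] give the same stable correlators (Section 5). The proof in [AH] uses the characterisation of the recursion by loop equations and the projection property. Ours compares the integrands directly.
- The relations between wave functions and between quantum curves follow from one identity with an arbitrary base point (Section 6).

## 3. Proof of Theorem 1

We have $w(1/z)=-w(z)$ and $y\,dx=w^*(Y\,dX)$. Applying $d_1d_2\log$ to

$$
w(z_1)-w(z_2)=\frac{(z_1-z_2)(1+z_1z_2)}{z_1z_2}
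$$

gives $B=w^*B^f$. These identities prove (2) for $(g,n)=(0,1)$ and $(0,2)$, and they give $K=w^*K^f$.

Let $\chi>0$ and assume (2) for smaller values. In every term of $S_{g,n}$, the values of $\chi$ of the factors are nonnegative and add up to $\chi-1$. Thus $S_{g,n}=2^{\chi-1}w^*S^f_{g,n}$. Since $w$ is a local coordinate vanishing at each of $z=1$ and $z=-1$,

$$
\omega^{eq}_{g,n}
=2^{\chi-1}\sum_{a=\pm1}\operatorname*{Res}_{z=a}\,w^*\big(K^fS^f_{g,n}\big)
=2^{\chi}\,w^*\operatorname*{Res}_{w=0}\,K^fS^f_{g,n}
=2^{\chi}\,w^*\omega^f_{g,n}.
$$

The descent is unique because $w^*$ is injective. ∎

**A check of the normalisation.** For $x=z+z^{-1}$ and $y=z^2-z^{-2}$ we have $X=w^2+4$ and $Y=w/2$. Formula (1) gives $\omega^f_{1,1}=-dw/(8w^4)$. Therefore

$$
\omega^{eq}_{1,1}=-\frac{z^2(1+z^2)}{4(z^2-1)^4}\,dz,
$$

in agreement with [AH, Example 3.6].

**Remark.** The proof does not depend on the genus. Suppose that a holomorphic map $\pi:\Sigma\to\Sigma'$ maps $A$ $d$-to-one onto $A'$ and is locally invertible at each point of $A$. Suppose also that it intertwines the local involutions, and that $y\,dx=\pi^*(y'dx')$ and $B=\pi^*B'$. Then the same computation gives $\omega_{g,n}=d^{\chi}\pi^*\omega'_{g,n}$ for all $\chi\ge0$.

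## 4. The point at infinity

Let $\varepsilon=-1$. In this case [AH, Remark 3.10] excludes the logarithm, so we take $c_0=0$. Let $\widehat\omega_{g,n}$ be the folded correlators computed with $A=\{0,\infty\}$.

**Proposition 2.** *Formula (2) holds for all $(g,n)$ with $\widehat\omega$ in place of $\omega^f$ if and only if $y$ has a pole at $z=\infty$. Otherwise it fails for $(g,n)=(1,1)$.*

*Proof.* By Theorem 1, we must decide when $\widehat\omega=\omega^f$.

The rational function $Y$ is odd, so it grows like $w^m$ at infinity for some odd integer $m$. Since $x\sim c/z$, the function $y=2xY$ has a pole at $z=\infty$ exactly when $m\ge3$. In the coordinate $t=1/w$ we have $2Y\,dX=t^{1-m}u(t^2)\,dt$, with $u$ holomorphic and nonzero at $0$. The kernel at infinity is therefore

$$
\frac{t^m\,dt_1}{(t_1^2-t^2)\,u(t^2)\,dt}. \tag{3}
$$

Suppose $m\geq 3$. Expanding (1) at $w=0$ shows inductively that each stable $\omega^f_{g,n}$ is a finite linear combination of products $\prod_i w_i^{-k_i}dw_i$ with all $k_i\ge2$. These forms are holomorphic at infinity. The only possible pole of $S^f_{g,n}$ at $t=0$ is thus the double pole of

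$$
S^f_{1,1}=B^f(t,-t)=-\frac{dt^2}{4t^2}.
$$

By (3), every residue at infinity vanishes. Hence $\widehat\omega=\omega^f$ by induction.

Suppose $m\le1$. Then

$$
\widehat\omega_{1,1}-\omega^f_{1,1}
=-\operatorname*{Res}_{t=0}\frac{t^{m-2}\,dt\,dt_1}{4(t_1^2-t^2)\,u(t^2)}
=-\frac{dt_1}{4u(0)\,t_1^{3-m}}+\text{poles of lower order},
$$

which is nonzero. ∎

For example, take $x=z/(z^2+1)$ and $y=(z^2-1)/(z^2+1)$, which parametrise $4x^2+y^2=1$. Then $X=1/(w^2+4)$ and $Y=w/2$. The form $dY$ has a double pole at infinity, which [AH, Definition 3.1] allows at a ramification point. Here $m=1$ and $u(0)=2$, so

$$
\widehat\omega_{1,1}-\omega^f_{1,1}=\tfrac18\,dw.
$$

The convention $A=\{0\}$ is therefore necessary for the theorem to hold on the whole family.

## 5. The other character

The theorem also holds, in the stable range, for the second equivariant structure of [AH], given by $z\mapsto-z$ with the sign character. This follows from the next result, which holds in any genus.

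Let $\sigma$ and $\iota_1$ be commuting holomorphic involutions of $\Sigma$, with $x\circ\sigma=x$ and $x\circ\iota_1=-x$. Put $\iota_2=\sigma\iota_1$. Assume that at each $a\in A$:

- $\sigma$ restricts to the local involution;
- $\iota_1a\ne a$;
- $(y-y\circ\sigma)\,dx$ vanishes to order at most two, with poles allowed.

The last condition holds if $y$ is holomorphic at $a$ with $dy(a)\neq0$, or if $y$ has a simple pole at $a$.

Let $B^0$ be a symmetric bidifferential whose only pole is a double pole of biresidue $1$ on the diagonal. Put

$$
B_i(z_1,z_2)=B^0(z_1,z_2)+(-1)^iB^0(\iota_iz_1,z_2),\qquad i=1,2. \tag{4}
$$

We assume both $B_i$ are symmetric, as the definition of an equivariant spectral curve requires.

**Theorem 3 ([AH, Theorem 3.5 and Corollary 3.8]).** *The bidifferentials $B_1$ and $B_2$ give the same stable correlators.*

*If $\Sigma$ is compact and $x$ has degree two, the same holds for any symmetric $B_1,B_2$ that have the polar parts (4) and are normalised on the same homology basis.*

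*Proof.* Put $D=B_2-B_1$. We first check two facts.

(a) $B_i(\sigma z_1,z_2)=B_i(z_1,\sigma z_2)$.

(b) $D$ is $\sigma$-invariant in each variable and is holomorphic at $(a,a)$ for every $a\in A$.

For (4), symmetry of $B_i$ says that $B^0(\iota_iz_1,z_2)=B^0(z_1,\iota_iz_2)$. Since $\sigma=\iota_1\iota_2$, this gives (a). Fact (b) follows from the symmetry of $D$, from $\iota_1a\neq a$, and from

$$
D=B^0(\iota_1z_1,z_2)+B^0(\iota_1\sigma z_1,z_2).
$$

In the normalised case, write $x_j=x(z_j)$. Then

$$
B_i(z_1,z_2)+B_i(\sigma z_1,z_2)=\frac{dx_1dx_2}{(x_1-x_2)^2}-(-1)^i\frac{dx_1dx_2}{(x_1+x_2)^2},
\qquad
D=-\frac{dx_1dx_2}{(x_1+x_2)^2}.
$$

In the first identity, both sides are forms on the $x_1$-sphere with the same polar parts. In the second, both sides have the same polar parts and vanishing periods on the normalising cycles. The first shows that $B_i(\sigma z_1,z_2)$ is symmetric, which gives (a). The second gives (b), because $\iota_1a\ne a$ forces $x(a)\ne0$.

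Now choose a coordinate $t$ at $a$ with $\sigma t=-t$. A holomorphic $\sigma$-invariant one-form is $t\,h(t^2)\,dt$. It vanishes at $a$, and its integral from $\sigma z$ to $z$ is zero. By (b), the two recursions therefore have the same kernel $K$.

By (a), $K(\sigma z_1,z)=-K(z_1,z)$. Hence every stable correlator is $\sigma$-odd in its first variable. Moreover, $K$ has at most a simple pole at $z=a$.

Assume that the stable correlators agree below level $\chi$, and let $\Delta$ be the difference of the two expressions $S_{g,n}$. It suffices to show that $\Delta$ vanishes to second order at $a$. Only terms containing $\omega_{0,2}$ contribute.

- For $(g,n)=(1,1)$, we have $\Delta=D(z,\sigma z)$. This vanishes to second order, since $D$ is divisible by $t_1t_2$.
- For $(g,n)=(0,3)$, put $D_j=D(z,z_j)$ and $T_j=B_1(z,z_j)+B_1(\sigma z,z_j)$. Then $\Delta=D_2T_3+D_3T_2+2D_2D_3$. Each factor is holomorphic and $\sigma$-invariant, so it vanishes at $a$.
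- For $\chi\ge2$, oddness gives

$$
\Delta=\sum_{j=2}^nD(z,z_j)\Big(\omega_{g,n-1}(z,I\setminus\{z_j\})+\omega_{g,n-1}(\sigma z,I\setminus\{z_j\})\Big)=0.
$$

This completes the induction. ∎

No symmetry of $y$ was used. The proof therefore covers both families in [AH], namely $y^2=Q(x^2)$ and $e^y+e^{-y}=Q(x)$ with $Q$ even or odd.

## 6. Wave functions and quantum curves

Return to the curves of Section 1. For a generic base point $b$, the formal wave function is

$$
\psi_b(z;\hbar)=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\int_b^z\!\cdots\!\int_b^z\left(\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}\right).
$$

It is defined for $z$ near $b$ and then continued. On the folded curve, replace $x$ by $X$ and use the image path, with the corresponding branch of $Y$.

The factor in (2) replaces $\hbar$ by $2\hbar$. The two subtracted terms differ by

$$
d_1d_2\log(X_1-X_2)-d_1d_2\log(x_1-x_2)=d_1d_2\log(x_1+x_2).
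$$

Integrating gives the exact identity

$$
\psi^{eq}_b(z;\hbar)=\frac{2\sqrt{x(z)\,x(b)}}{x(z)+x(b)}\;\psi^f_{w(b)}\big(w(z);2\hbar\big).
$$

Let $b\to0$ or $b\to\infty$, and regularise by discarding factors independent of $z$. In both cases $w(b)\to\infty$ and $x(b)^{\varepsilon}\to\infty$. Thus

$$
\psi^{eq}_{0/\infty}(z;\hbar)=C\,x(z)^{\varepsilon/2}\,\psi^f_\infty\big(w(z);2\hbar\big),
$$

with $C$ independent of $z$.

Suppose $P_\hbar(X,\hbar\partial_X)$ annihilates $\psi^f_\infty(\,\cdot\,;\hbar)$. Conjugating by $x^{\varepsilon/2}$ shows that

$$
P_\hbar\Big(x^2,\ \frac{\hbar}{2x}\partial_x-\frac{\varepsilon\hbar}{4x^2}\Big)\,\psi^{eq}_{0/\infty}(z;\hbar/2)=0.
$$

For $\varepsilon=1$, these two relations are [AH, Proposition 3.19 and Theorem 3.20]. For $\varepsilon=-1$, the base points are zeros of $x$ rather than poles, which accounts for the change of sign.

## Appendix. The Bessel–Clifford example

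The motivating example [AH, Theorem 2.13] is independent of the above. We include its verification for completeness. For $\kappa\neq0$, the Bessel system

$$
\partial_\lambda\psi_1=-\kappa\psi_1+\frac{\alpha}{\lambda}\psi_2,\qquad
\partial_\lambda\psi_2=\frac{\alpha}{\lambda}\psi_1+\kappa\psi_2
$$

is invariant under $(\lambda,\psi_1,\psi_2)\mapsto(-\lambda,\psi_2,\psi_1)$. Use the invariants $\xi=\lambda^2$, $p=\psi_1+\psi_2$ and $r=(\psi_1-\psi_2)/\lambda$, and put $\delta=2\xi\partial_\xi$. The system becomes

$$
(\delta-\alpha)p=-\kappa\xi r,\qquad(\delta+\alpha+1)r=-\kappa p,
$$

which is a rational connection on the $\xi$-sphere. Eliminating $r$ gives $(\delta+\alpha-1)(\delta-\alpha)p=\kappa^2\xi p$. With $p=\xi^{\alpha/2}f(v)$ and $v=\kappa^2\xi/4$, this is the Bessel–Clifford equation

$$
vf''+\left(\alpha+\tfrac12\right)f'=f.
$$
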